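# Dyer's conjectures on extended weak order for Kac–Moody Weyl groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyer conjectured that the biclosed sets of positive roots of a Coxeter group form a complete lattice, and that its maximal chains come from reflection orders. We prove both conjectures, in every finite rank, for all Coxeter groups that avoid one family of triangle subgroups. This includes the Weyl groups of all symmetrizable Kac–Moody algebras, and all simply-laced, right-angled and universal Coxeter groups. We also prove the conjecture of Barkley and Speyer that symmetrizable crystallographic root systems have suitable orders.

## 1. Introduction

Let $(W,S)$ be a Coxeter system of finite rank with positive roots $\Phi^+$. A set $B\subseteq\Phi^+$ is *closed* if it contains every root that is a positive combination of two of its elements. It is *coclosed* if its complement is closed, and *biclosed* if it is both. The finite biclosed sets are the inversion sets, so inclusion of biclosed sets extends the weak order. A *reflection order* is a total order on $\Phi^+$ whose initial sections are biclosed.

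Dyer made two conjectures, which go back to questions he raised in 1993 and 1994 [D2, Conjecture 2.2 and Conjecture 2.5(a),(c) for $\Phi^+$].

**(A)** Every maximal chain of biclosed sets is the set of initial sections of a reflection order.

**(B)** The closure of a coclosed set is biclosed. Hence the biclosed sets form a complete lattice, in which the join is the closure of the union.

### Previous results

Both statements are known for finite groups [D2]. Wang [W] proved the lattice property for affine groups of rank three. Barkley and Speyer [BS] proved the lattice property, the join formula and (A) for all affine groups, where (A) is also unpublished work of Dyer.

Barkley, Defant, Hersh, McCammond, McConville and Speyer treated the universal group of rank three [B1], and then proved the lattice property and (A) for all groups of rank three [B2]. Gao, Peng and Xu [GPX] proved (B) for coclosed sets contained in a finite inversion set. I know of no infinite, irreducible, non-affine group of rank at least four for which either conjecture was known.

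### New results

Normalize roots by $(x,x)=2$. A *line* $\langle x,y\rangle$ is the set of all roots in the plane spanned by two independent roots. Its *order* is its number of positive roots. A *special triple* consists of three roots with pairwise products
$$-1,\quad -1,\quad -2\cos(\pi/M)\qquad(4\le M<\infty),$$
whose three lines have orders $3,3,M$ respectively. Such a triple generates the hyperbolic triangle group $(3,3,M)$.

**Theorem 1.** If $\Phi$ has no special triple, then (A) and (B) hold.

**Corollary 2.** (A) and (B) hold in each of the following cases:

1. no label $m_{st}$ equals $3$;
2. no two conjugate generators satisfy $4\le m_{st}<\infty$;
3. $W$ is the Weyl group of a symmetrizable Kac–Moody algebra.

In case 3 the positive real roots have a suitable order, as conjectured in [BS, Conjecture 1.3].

I do not prove the conjectures for groups that contain a special triple.

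### Method

The first conjecture recalls Rock's *continuous mutation* [R], which replaces a finite sequence of exchanges by a process indexed by a real interval, in which every cut is a valid configuration. Statement (A) says that any two biclosed sets $B\subset B'$ are joined by such a process: there is an injection $f:B'\setminus B\to[0,1]$ such that $B\cup f^{-1}(J)$ is biclosed for every initial interval $J$.

In the proof we consider the mirrors meeting a ball, move the ball continuously, and study the first moment at which this set changes. No theorem of [R] is needed. The reduction to rank three in Section 3 is due to Barkley and Speyer. The new work is in Sections 4–7.

## 2. Standard facts

The simple roots form a basis of a real vector space $V$. Their products are $-2\cos(\pi/m_{st})$, or any number $\le-2$ when $m_{st}=\infty$. We write $s_xy=y-(x,y)x$. The *mirror* of $x$ is $x^\perp\subset V^*$. We use the following facts [Br, D1, K].

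* The reflections in $k$ independent roots generate a root system of the same kind, with $k$ simple roots, all in $\Phi^+$.
* Each line is a root system of rank two. Its positive roots are linearly ordered between its two simple roots, which we call its *ends*. A finite line is $W$-conjugate to the line through two simple roots.
* The nonzero coordinates of a positive root in the basis of simple roots are at least $1$. Only finitely many positive roots have coordinate sum below a given bound.
* The interior of the Tits cone is
$$\mathcal T=\{p\in V^*: p(x)\le0\text{ for only finitely many }x\in\Phi^+\}.$$
It is an open, convex, $W$-invariant cone, and the mirrors cut it into simplicial chambers. On a neighbourhood of any point of $\mathcal T$, all but finitely many roots have absolute value greater than $2$.

For $p\in\mathcal T$ define the finite sets
$$X(p)=\{x\in\Phi:|p(x)|<1\},\qquad Y(p)=\{x\in\Phi:p(x)=1\}.$$
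One may picture $X(p)$ as the mirrors meeting an open ball centred at $p$, and $Y(p)$ as the tangent mirrors.

Let $Z=-Z$ be a finite set of roots. Its *size* is its number of pairs $\pm x$. Its *regions* are the components of the complement of its mirrors in $V^*$. An odd function $\sigma:Z\to\{\pm\}$ is *linear* on a subset if it agrees there with the sign of a linear functional. It is *consistent* if it is linear on $Z\cap\ell$ for each line $\ell$. The set $Z$ is *clean* if every consistent $\sigma$ is linear on $Z$.

**Theorem 3.** If $\Phi$ has rank three and no special triple, then $X(p)$ is clean for every $p\in\mathcal T$.

## 3. From rank three to all ranks

Assume Theorem 3, and let $\Phi$ have no special triple. Choose $p$ taking distinct positive values on $\Phi^+$. Let $I_n$ consist of the $n$ positive roots of smallest value, and let $\gamma$ be the next one.

Call $B\subseteq I_n$ *biclosed in $I_n$* if it meets each line $\ell$ in an initial or final segment of $I_n\cap\ell$. Say that $\gamma$ is *forced in* if it lies between two roots of $B$ on a line. Say that it is *forced out* if it lies between two roots of $I_n\setminus B$.

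**Extension property.** *Let $B$ be biclosed in $I_n$. Then $\gamma$ is not forced both in and out. If it is not forced out, then $B\cup\{\gamma\}$ is biclosed in $I_{n+1}$. If it is not forced in, then $B$ is.*

*Proof.* On a line where $\gamma$ is an end, $I_n$ has at most one root. On any other line through $\gamma$, both ends are in $I_n$, and giving $\gamma$ the membership of one of its two neighbours preserves the segment condition. This proves the last two assertions.

Suppose lines $\ell,\ell'$ force $\gamma$ in opposite ways. They are distinct, and together they generate a subsystem of rank three. Only finitely many rank three subsystems contain it, because the values of $p$ on their simple roots are bounded by the values on three fixed independent positive roots of $\ell\cup\ell'$. Let $\Psi$ be a maximal one.

By maximality, $\Psi$ contains the whole line of $\Phi$ through any two of its simple roots. So every finite line of $\Psi$ is a line of $\Phi$, and $\Psi$ has no special triple. By Theorem 3, applied to $p/p(\gamma)$, some functional is negative on $B\cap\Psi$ and positive on $(I_n\setminus B)\cap\Psi$. It is then both negative and positive on $\gamma$. ∎

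**Proof of (B).** Let $U$ be coclosed. Run through the positive roots in order, and put $\gamma$ into $B$ exactly when $\gamma\in U$ or $\gamma$ is forced in. A root of $U$ is never forced out, since $\Phi^+\setminus U$ is closed. Thus $B$ is biclosed. It contains $U$ and lies in the closure of $U$, so it equals that closure. A union of biclosed sets is coclosed, which gives the statement about joins. ∎

**Proof of (A).** Let $B\subset B'$ be biclosed sets that differ in at least two roots. We construct a biclosed set strictly between them. Let $\delta,\gamma$ be the first two roots of $B'\setminus B$, and let $I_n$ be the set of roots before $\gamma$.

Suppose that $\gamma$ is forced out by $B\cap I_n$ and forced in by $B'\cap I_n$. Then $\gamma$ lies between $\delta$ and some $d\notin B'$, and also between $\delta$ and some $c\in B$. The order on this line is $\delta,\gamma,c,d$ or $\delta,\gamma,d,c$. The first contradicts the biclosedness of $B$, and the second that of $B'$.

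So $(B\cap I_n)\cup\{\gamma\}$ or $B'\cap I_n$ is biclosed in $I_{n+1}$. Extend that set by adding each later root exactly when it lies in $B$ or is forced in. The result is biclosed and lies strictly between $B$ and $B'$.

A maximal chain contains the unions and intersections of its subchains. For each $\gamma$, its largest member omitting $\gamma$ and its smallest member containing $\gamma$ are consecutive, so they differ only in $\gamma$. The order in which roots enter the chain is the required reflection order. ∎

**Proof of Corollary 2.** Finite lines are parabolic, and the three reflections of a special triple are conjugate. So a special triple requires a label $3$, and also conjugate generators with $4\le m_{st}<\infty$. This gives cases 1 and 2.

In case 3, conjugate generators have roots of equal length in the Kac–Moody normalization, while labels $4$ and $6$ join roots of unequal length. So case 2 applies.

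An order is *suitable* [BS] if its initial sections meet each rank three subsystem in a clean set. In case 3 these subsystems are again symmetrizable and crystallographic, so Theorem 3 applies to each of them. Hence the order above is suitable. ∎

## 4. Four lemmas in rank three

From now on $\dim V=3$. The first lemma is a quantitative form of Brink and Howlett's dominance.

**Lemma 4.** Let $x\ne y$ be roots with $(x,y)\ge u+u^{-1}$, where $u\ge1$. Then $y-ux$ vanishes nowhere on $\mathcal T$.

*Proof.* Define $z_i$ for $i\in\mathbb Z$ by $z_0=y$, $z_1=x$ and $z_{i+1}=(x,y)z_i-z_{i-1}$. These are distinct roots of an infinite dihedral subsystem, positive at one end of the sequence and negative at the other.

Suppose $p(y)=up(x)$, and write $(x,y)=u_0+u_0^{-1}$ with $u_0\ge u$. Then $p(z_i)=Au_0^i+Bu_0^{-i}$ with $AB\ge0$. This sequence does not change sign, so $p\notin\mathcal T$. ∎

For $\gamma\in Y(p)$, define the *point of tangency*
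$$q_\gamma=p-\tfrac12(\gamma,\cdot)=\tfrac12(p+s_\gamma p)\in\mathcal T\cap\gamma^\perp .$$
A root $x$ is *near* $\gamma$ if $p(x)\ge0>q_\gamma(x)$, that is, if $0\le 2p(x)<(x,\gamma)$.

**Lemma 5.** Let $\gamma\in Y(p)$ and let $x$ be a root.

(a) We have $q_\gamma(y)>0$ for every other $y\in Y(p)$. Thus $Y(p)$ is in strictly convex position in the plane $p=1$.

(b) If $q_\gamma(x)<0$ and $(x,\gamma)\ge u+u^{-1}$ with $u\ge1$, then $p(x)<1/u$.

(c) If $x$ is near $\gamma$, then $p(x)<1$ and $-1<p(s_x\gamma)\le1$.

(d) If $\gamma,\gamma'\in Y(p)$ span an infinite line, then $(x,\gamma+\gamma')\,p(x)<2$.

*Proof.* For (a), Lemma 4 with $u=1$ gives $(\gamma,y)<2$. For (b), $\gamma-ux$ is positive at $q_\gamma$, hence at $p$. Part (c) is immediate if $(x,\gamma)\le2$, and otherwise follows from (b) with $u+u^{-1}=(x,\gamma)$. In (d) we have $(\gamma,-\gamma')\ge2$, so $\gamma+\gamma'$ is positive on all of $\mathcal T$. Evaluate it at $s_xp$. ∎

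When $p\in\mathcal T$ lies on no mirror, the words *positive*, *simple* and *end* will refer to the chamber of $p$. As in Reading's theory of shards, a line *cuts* a positive root $\gamma$ if it contains $\gamma$ but not as an end. A positive root is simple exactly when no line cuts it. For $\gamma\in Y(p)$ we have:

* On a line cutting $\gamma$, both ends lie in $X(p)$.
* On any other line through $\gamma$, at most one positive root lies in $X(p)$, and $q_\gamma$ is positive on all positive roots other than $\gamma$.

**Lemma 6.** Let $p\in\mathcal T$ lie on no mirror, and let $\gamma$ be positive and not simple. Suppose $v,v'\in\gamma^\perp$ and positive roots $y,y'$ satisfy
$$v(y)=v'(y')=0,\qquad v(y')\,v'(y)>0 .$$
Then some point of the segment $[v,v']$ vanishes on a line cutting $\gamma$.

*Proof.* Suppose not. After negating $v,v'$ if necessary, they span the cone $I=\gamma^\perp\cap\{y\ge0,\ y'\ge0\}$. Move $p$ within its chamber so that $p(\gamma)=1$ and $q_\gamma$ lies on no other mirror. The lines $\langle\gamma,y\rangle$ and $\langle\gamma,y'\rangle$ do not cut $\gamma$, so $q_\gamma$ is in the relative interior of $I$.

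Take the chamber adjacent to $q_\gamma$ on the side $\gamma>0$, with inward normals $\gamma,z,z'$. Its facet on $\gamma^\perp$ lies in $I$. The chamber does not contain $p$, as $\gamma$ is not simple, so we may assume $p(z)<0$. Then $-z$ is near $\gamma$, so $\langle\gamma,z\rangle$ cuts $\gamma$. An edge of the facet vanishes on this line, a contradiction. ∎

**Lemma 7.** Let $p\in\mathcal T$ lie on no mirror, and let $Z=X(p)\cup\pm Y(p)$ have size at least four. Then no region of $Z$ is a simplicial cone in which each edge lies on only two mirrors of $Z$.

*Proof.* Let $n_1,n_2,n_3$ be the inward normals of such a region. In this basis, every root of $Z$ other than the $\pm n_i$ has three nonzero coordinates of the same sign. A line cutting a positive root of $Z$ contains at least three positive roots of $Z$, so no nonzero point of the closed region vanishes on it. By symmetry assume that $n_1,n_2$ are positive.

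If $n_3$ is positive, Lemma 6 shows that all three $n_i$ are simple. The lowest nonsimple positive root lies in $Z$ and on a line $\langle n_i,n_j\rangle$, a contradiction.

Otherwise $r=-n_3$ is simple by Lemma 6. Every further positive root of $Z$ has the form $an_1+bn_2-cr$ with $a,b,c>0$, since the opposite signs would contradict the simplicity of $r$. Hence neither $n_1$ nor $n_2$ lies between two positive roots of $Z$, and both are simple. But no root has mixed signs in a basis of simple roots. ∎

## 5. Bad pairs

A *bad pair* consists of $p\in\mathcal T$ with $Y(p)=\{\gamma_1,\gamma_2\}$ and a region $\Omega$ of $X(p)$, such that:

* the line $\langle\gamma_1,\gamma_2\rangle$ contains no root of $X(p)$;
* both $\gamma_1^\perp$ and $\gamma_2^\perp$ meet $\Omega$, but their intersection does not.

Its *size* is the size of $X(p)$.

**Lemma 8.** If there is no bad pair of size less than $n$, then every set $X(p)$ of size at most $n+1$ is clean.

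*Proof.* We use induction on the size. Let $Z$ be such a set, of size at least two.

We first find $p$ with $Z=X(p)\cup\pm Y(p)$ and $|Y(p)|=2$. Scaling achieves this equality with $Y(p)\neq\emptyset$. If $Y(p)=\{\gamma\}$, perturb $p$ so that $q_\gamma$ is nonzero on some root of $Z$, and move along $p+tq_\gamma$, $t\ge0$. By Lemma 5(c), roots of value greater than $1$ keep that property. Eventually a second root of $Z$ reaches the value $1$. Once $|Y(p)|\ge2$, take a functional $h$ vanishing on an edge $\{\gamma_1,\gamma_2\}$ of the polygon $Y(p)$ and positive on its other vertices. Replace $p$ by $p-\eta h$ for small $\eta>0$.

Put $X=X(p)$. Each $X\cup\{\pm\gamma_i\}$ has the form $X(p')$: take $p+\eta q_{\gamma_i}$ and scale it down slightly. So these two sets are clean.

Let $\sigma$ be consistent but not linear on $Z$. It determines a region $\Omega$ of $X$ whose two subsets $\{\sigma(\gamma_i)\gamma_i>0\}$ are nonempty and disjoint. So both mirrors meet $\Omega$, and their intersection does not.

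If some $x\in X$ lay on $\langle\gamma_1,\gamma_2\rangle$, then by convexity $\Omega$ would realize all three sign patterns on $\gamma_1,\gamma_2$ compatible with $\sigma(x)$. The pattern of $\sigma$ is one of these, which is impossible. So we have a bad pair of size less than $n$, a contradiction. ∎

It remains to show that a bad pair forces a special triple. Fix a bad pair of minimum size and put $X=X(p)$. By Lemma 8, both sets $X\cup\{\pm\gamma_i\}$ are clean.

Let $g$ span $\gamma_1^\perp\cap\gamma_2^\perp$. It is nonzero on every root of $X$. Moving $p$ slightly along $g$, we may assume that $p$ is *generic*: it lies on no mirror, and $q_i=q_{\gamma_i}$ lies on no mirror except $\gamma_i^\perp$.

**Lemma 9.** Neither $\gamma_i$ is simple. After possibly negating $\Omega$ and $g$, put
$$\Omega_1=\Omega\cap\gamma_1^\perp,\qquad \Omega_2=(-\Omega)\cap\gamma_2^\perp .$$
Then for $i=1,2$:

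(a) every point of $\Omega_i$ is a positive multiple of $q_i-sg$ for some $s>0$;

(b) some positive root $r_i$ is positive at $q_i$ and at $g$, and negative on $\Omega_i$.

*Proof.* If $\gamma_2$ were simple, then $X$ and $\gamma_1$ would lie in the span of the other two simple roots. We could change the value of a point of $\Omega\cap\gamma_1^\perp$ on $\gamma_2$ to zero without leaving that set. So $\gamma_2$ is not simple, and likewise $\gamma_1$.

Consider the roots of $X$ on lines cutting $\gamma_2$. Let $Q$ be their region containing $\Omega$, and put $\Sigma=Q\cap\gamma_2^\perp$.

*Step 1: mirrors in $Q$.* The signs of any region of $X$ inside $Q$ extend consistently by either sign of $\gamma_2$. On cutting lines this holds because $\gamma_2^\perp$ meets $\Omega$, and other lines impose no condition. By cleanliness, every such region meets $\Sigma$.

It follows by convexity that every mirror of $X$ meeting $Q$ meets $\Sigma$. Also, no two mirrors of $X$ intersect in $Q$. Otherwise all four of their sign patterns would occur on $\Sigma$, which lies in an open half-plane.

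*Step 2: $\pm g\notin Q$.* Suppose $g\in Q$. Follow a segment from $g$ to $\Omega\cap\gamma_1^\perp$. Let $r^\perp$ be the first mirror of $X$ that it crosses, at the point $u$. Choose $u'\in r^\perp\cap\Sigma$. By Step 1, no other mirror of $X$ meets $[g,u]$ or $[u,u']$. The cone on $g,u,u'$ then contradicts Lemma 7. The same argument applies to $-g$.

*Step 3: signs.* By Step 2, after possibly negating $\Omega$ we have $\gamma_2>0$ on $\Gamma=Q\cap\gamma_1^\perp$. Since $g$ lies on no mirror of $X$, the closure of $\Gamma$ also avoids $\pm g$. So $\Gamma$ consists of the positive multiples of $q_1-sg$, for $s$ in a bounded interval $(s',s'')$.

On a line cutting $\gamma_2$, the positive roots of $X$ on one side of $\gamma_2$ are negative on $Q$, and those on the other side are positive on $Q$. This has two consequences.

First, if one of these roots vanishes at a point of $\overline Q$ where $\gamma_2>0$, then it is negative on $Q$.

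Second, for $v\in\Gamma$ the point $v-v(\gamma_2)p$ lies in $\Sigma$. It is negative on $\gamma_1$, so $\gamma_1<0$ on all of $\Sigma$ by Step 2. Thus the points of $-\Sigma$ are positive multiples of points $q_2-sg$.

*Step 4: the endpoints of $\Gamma$.* By Step 3 there are positive roots $b',b''\in X$, negative on $Q$, which vanish at the endpoints $s',s''$ respectively. By Lemma 6, some nonzero point of $\overline\Gamma$ vanishes on a line cutting $\gamma_1$. By Step 1 it is an endpoint. Choose the sign of $g$ so that it is the endpoint $L=q_1-s''g$.

Let $r$ be the end of $\langle\gamma_1,b''\rangle$ on the other side of $\gamma_1$ from $b''$. It is positive on $\Gamma$, so $g(r)>0$. The positive roots that define $Q$ and vanish at $L$ are negative on $\Gamma$, so they all lie on the side of $b''$. Therefore a point close to $L$ with $r=0$ and $\gamma_1<0$ lies in $Q$.

So $r^\perp$ meets $Q$, and hence meets $\Sigma$. In particular $\langle\gamma_2,r\rangle$ does not cut $\gamma_2$, and $q_2(r)>0$.

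If $\langle\gamma_1,b'\rangle$ also cut $\gamma_1$, the same argument would give a positive root $\tilde r$ whose mirror meets $\Sigma$, with $q_2(\tilde r)>0>g(\tilde r)$. Lemma 6, applied to $r,\tilde r$, would give a point of $\Sigma$ vanishing on a line cutting $\gamma_2$. This is impossible.

Hence $q_1(b')>0$. Also $g(b')>0$, since $b'$ is negative on $\Gamma$. Now $r_1=b'$ and $r_2=r$ satisfy (b), and (b) with Step 3 gives (a). ∎

## 6. Moving the ball

A *critical triple* consists of $p\in\mathcal T$, distinct roots $\zeta,\gamma_1,\gamma_2\in Y(p)$, and $v_1,v_2\in V^*$ with the following properties.

**(T1)** The lines $\langle\zeta,\gamma_1\rangle$ and $\langle\zeta,\gamma_2\rangle$ meet $X(p)$, and $\langle\gamma_1,\gamma_2\rangle$ does not.

**(T2)** $v_1(\gamma_1)=v_2(\gamma_2)=0$ and $v_1(\zeta)>0>v_2(\zeta)$.

**(T3)** Every root $x$ near $\zeta$ with positive $\zeta$-coordinate in the basis $\zeta,\gamma_1,\gamma_2$ has one of two types:

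* *Type L:* $v_1(x),v_2(x)<0$, the root $x$ is near $\gamma_1$, and $v_2(s_x\gamma_1)>0$.
* *Type R:* $v_1(x),v_2(x)>0$, the root $x$ is near $\gamma_2$, and $v_1(s_x\gamma_2)<0$.

The definition is symmetric under $(\gamma_1,\gamma_2,v_1,v_2)\mapsto(\gamma_2,\gamma_1,-v_2,-v_1)$.

**Proposition 10.** If there is a bad pair, then there is a critical triple.

*Proof.* Fix $X$ from a bad pair of minimum size. In every bad pair with this $X$, each $\gamma_i$ is nonsimple by Lemma 9. By Lemma 5(c), it has the form $s_xy$ with $x,y\in X$. So there are only finitely many possible *strips* $\Omega\cap\{\gamma_1\gamma_2<0\}$. Choose a pair whose strip is minimal under inclusion, and normalize it as in Lemma 9.

*The first event.* Move $p$ along $p+tg$, $t\ge0$, for as long as it stays in $\mathcal T$ with tangent set $\{\gamma_1,\gamma_2\}$. The set $X$ is constant during this motion. Since $g$ is nonzero on $X$, the motion ends at a point $p^*$. No root outside $X$ vanishes on the way or at $p^*$, so $p^*\in\mathcal T$. Therefore $Y(p^*)$ has at least three elements.

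The elements of $Y(p^*)$ with $g>0$ belong to $X$. Deleting them and their negatives from $X$ leaves $X^*=X(p^*)$. Let $\Omega^*\supseteq\Omega$ be the corresponding region. List the elements with $g\le0$ in order along the polygon $Y(p^*)$:
$$\gamma_1=\zeta_0,\ \zeta_1,\ \dots,\ \zeta_k=\gamma_2 .$$

Write $q_y^*$ for points of tangency at $p^*$. Choose $w_i\in\Omega_i$, scaled so that
$$w_i=q_{\gamma_i}^*-s_ig,\qquad s_i>0. \tag{1}$$
By Lemma 5(a), every point of $\Omega_1$ is positive on $\zeta_1,\dots,\zeta_k$, and every point of $\Omega_2$ is positive on $\zeta_0,\dots,\zeta_{k-1}$. So each $\zeta_i^\perp$ meets the segment $[w_1,-w_2]\subset\Omega$.

For $0\le i<k$, let $h_i$ vanish on $\zeta_i,\zeta_{i+1}$ and be positive on the rest of $Y(p^*)$.

*Claim 1: $\pm h_i\notin\Omega^*$.* Take $p$ generic and shortly before $p^*$. By Lemma 5(a), every root near $\gamma_1$ at $p$ then lies in $X^*$.

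Up to a positive scalar, $h_0=g$ if $k=1$, and otherwise $h_0=q_1+cg$ with $c>0$. Apply Lemma 6 in $\gamma_1^\perp$ to the roots $r_1$ and $\zeta_1$. It gives a line cutting $\gamma_1$ that vanishes at a point of the segment $(w_1,h_0]$. One end of this line is near $\gamma_1$, so it lies in $X^*$. Let $x$ be that end or its negative, chosen to be positive on $\Omega$. Then $x$ is nonpositive at $h_0$, at $g$ and at $w_2$.

This proves $h_0\notin\Omega^*$. If $k\ge2$, write $h_i=a h_0+a'w_2+a''g$. Evaluating on $\gamma_2$ and $\gamma_1$ gives $a,a'\ge0$. Evaluating on one of $\zeta_i,\zeta_{i+1}$ at which $g<0$ gives $a''\ge0$. So $h_i(x)\le0$, and $h_i\notin\Omega^*$. The symmetric argument at $\gamma_2$ excludes $-h_i$.

*Claim 2: every line $\langle\zeta_i,\zeta_{i+1}\rangle$ meets $X^*$.* Otherwise $p^*+\eta h_i$ and $\Omega^*$ form a bad pair for small $\eta>0$. Minimality of the size gives $X^*=X$, and then $k\ge2$.

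On $\Omega\cap\{\gamma_1\ge0\}$, every $\zeta_j$ with $j>0$ is positive. Indeed, the segment from a counterexample to $-w_2$ would contain a point of $\Omega_1$ where $\zeta_j\le0$. Symmetrically, on $\Omega\cap\{\gamma_2\le0\}$ every $\zeta_j$ with $j<k$ is negative.

So the new strip is contained in the old one. It omits a point of the open segment $(w_1,-w_2)$, so it is strictly smaller. This contradicts our choice and proves Claim 2.

*The triple.* Let $t\ge 1$ be least such that $\langle\gamma_1,\zeta_t\rangle$ misses $X^*$. Then $2\le t\le k$. Put $\zeta=\zeta_{t-1}$ and $\gamma'=\zeta_t$. Let $v'\in[w_1,-w_2]$ vanish on $\gamma'$. Convex position gives $v'(\zeta_i)<0$ for $i<t$ and $v'(\zeta_i)>0$ for $i>t$.

The data $(p^*;\zeta,\gamma_1,\gamma';w_1,v')$ therefore satisfy (T1) and (T2). To prove (T3), note that
$$q^*_{\zeta_i}\text{ is a positive combination of }q^*_{\gamma_1},\ q^*_{\gamma_2},\ g\qquad(0<i<k). \tag{2}$$
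This follows by evaluating on $\gamma_2$, $\gamma_1$ and $\zeta_i$.

Let $x$ be as in (T3). By Lemma 5(c), it has constant sign on $\Omega$.

Suppose this sign is negative. If $g(x)\le0$, then $q^*_{\gamma_1}(x)<0$ by (1). If $g(x)>0$, then $q^*_{\gamma_2}(x)>0$ by (1), so $q^*_{\gamma_1}(x)<0$ by (2). Thus $x$ is near $\gamma_1$.

Suppose the sign is positive. Symmetrically, $x$ is near $\gamma_2$. If $t<k$, the diagonals $[\zeta,\gamma_2]$ and $[\gamma_1,\gamma']$ cross, so $x$ is near $\gamma'$ or near $\gamma_1$. In the second case (1) gives $g(x)<0$, and (2) again shows that $x$ is near $\gamma'$.

Let $y=s_x\gamma_1$ in the negative case and $y=s_x\gamma'$ in the positive case. The root $y$ has negative $\zeta$-coordinate. By Lemma 5(c), either $y\in X$ or $y=\zeta_i$ with $i>t$. In both cases $w_1(y)$ and $v'(y)$ have the same sign. In the negative case $w_1(y)>0$, and in the positive case $v'(y)<0$. This proves (T3). ∎

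## 7. Critical triples give special triples

**Proposition 11.** If there is a critical triple, then there is a special triple.

The proof occupies this section.

### Notation

List consecutive roots of the line $\langle\zeta,\gamma_2\rangle$ as
$$b_0=\zeta,\quad b_1=b,\quad\dots,\quad b_m=-\gamma_2 ,$$
and put $\lambda=(\zeta,b)$. For a finite line of order $M$ we take $m<M$, and $\lambda=2\cos\theta$ with $\theta=\pi/M$. For an infinite line $\lambda\ge2$, and the list exists because $(\zeta,\gamma_2)\le-2$ by Lemma 5(a). By (T1), $m\ge2$.

Define $[0]=0$, $[1]=1$ and $[i+1]=\lambda[i]-[i-1]$. Then
$$b_i=[i]b-[i-1]\zeta=\frac{[m-i]\zeta-[i]\gamma_2}{[m]} .$$
In the finite case,
$$p(b_i)=\frac{\sin((m/2-i)\theta)}{\sin(m\theta/2)}. \tag{3}$$
In all cases $q_\zeta(b_i)<0$ for $0<i\le m$, and $b_i$ has type L for $0<i\le m/2$. Also
$$p(b)=0\ \ (m=2),\qquad p(b)=\tfrac1{1+\lambda}\ \ (m=3),\qquad p(b)\ge\tfrac1\lambda\ \ (m\ge4). \tag{4}$$

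Put
$$\beta=\frac{[m]}{[m-1]},\qquad \varepsilon=\lambda-\beta=\frac{[m-2]}{[m-1]} .$$
Then $\hat\gamma_2=\zeta-\beta b$ is a positive multiple of $\gamma_2$. For an infinite line, $\beta>1>\varepsilon$. For a finite line, $[m+1]\ge0$ gives
$$\beta\ge1/\lambda,\qquad \varepsilon\le\lambda-1/\lambda<3/2. \tag{5}$$

Define $e_0=\zeta,\ e_1=e,\dots,e_n=-\gamma_1$ and $\lambda',\theta',\beta',\varepsilon'$ in the same way, with $\hat\gamma_1=\zeta-\beta'e$. The root $e_i$ has type R for $0<i\le n/2$. Put $\nu=(b,e)$ and $\tau=(1+\sqrt5)/2$.

### Two inequalities

The points $q_\zeta,q_{\gamma_1},q_{\gamma_2},p$ have signs $(-,-)$, $(-,+)$, $(+,-)$, $(\ge0,\ge0)$ on $(b,e)$. So their convex hull contains a point $P\in\mathcal T$ vanishing on $b$ and $e$. Hence $\langle b,e\rangle$ has finite order $N$.

Put $\varphi=\pi/N$ and $\{i\}=\sin i\varphi/\sin\varphi$. Write $\nu=2\cos k\varphi$ with $1\le k<N$, and put $J=\{k+1\}$. Then $J=0$ if $k=N-1$, and $J\ge1$ otherwise.

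Every root in the cone of $b,e$ has type L or R. Let $f,d$ be such roots, of types L and R respectively, with $f$ closer to $b$. Then
$$\hat\gamma_2-\hat\gamma_1=\beta'e-\beta b=Ad-Bf,\qquad A,B>0 .$$
Thus $v_2(\hat\gamma_1)<Bv_2(f)$. Type L gives $v_2(\hat\gamma_1)>(\hat\gamma_1,f)v_2(f)$. Since $v_2(f)<0$, we obtain $B<(\hat\gamma_1,f)$.

Taking $(f,d)=(b,e)$ and using symmetry gives
$$\nu\beta'<\varepsilon,\qquad \nu\beta<\varepsilon'. \tag{6}$$

Next take $f,d$ adjacent. Let $f$ be $a$ steps from $b$ and $d$ be $a'$ steps from $e$, so that $k=a+a'+1$. Then
$$B=\beta\{a+1\}+\beta'\{a'\},\qquad \{k\}f=\{a'+1\}b+\{a\}e,\qquad (e,f)=\{a'+2\}-\{a'\}.$$
The inequality $B<(\hat\gamma_1,f)$ becomes
$$\{k\}\bigl(\beta\{a+1\}+\beta'\{a'+2\}\bigr)<\{a'+1\}\lambda+\{a\}\lambda' .$$
By the identity $\{k\}\{i+1\}-\{k+1\}\{i\}=\{k-i\}$, this says
$$\{a'+1\}(J\beta'-\varepsilon)+\{a\}(J\beta-\varepsilon')<0 .$$
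Therefore
$$J\beta'<\varepsilon\quad\text{or}\quad J\beta<\varepsilon'. \tag{7}$$

### The case $\nu>0$ is impossible

Here (6) gives $m,n\ge3$, so $\lambda,\lambda'\ge\sqrt2$. Since $k<N/2$, either $k=1$ and $\nu\ge1$, or $k\ge2$ and $J\ge\{3\}\ge\tau$.

*Both lines through $\zeta$ are finite.* Suppose that $\langle\zeta,\gamma_1\rangle$ is infinite, so $\beta'>1>\varepsilon'$. If $\varepsilon\le1$, then $\beta\ge1/\tau$: use $\beta=\lambda-\varepsilon$ when $\lambda\ge\tau$, and (5) when $\lambda=\sqrt2$. Then (6) fails if $k=1$, and (7) fails if $k\ge2$.

So $\varepsilon>1$. This means that $\langle\zeta,\gamma_2\rangle$ is finite with $m<M<2m-3$. Either $(m,M)=(5,6)$ or $m\ge6$. In both cases $\lambda\ge\sqrt3$, and (3) gives $p(b)\ge2/3$. As $b$ is near $\gamma_1$,
$$(b,\zeta+\gamma_1)\,p(b)>\lambda p(b)+2p(b)^2\ge\tfrac{2\sqrt3}3+\tfrac89>2 .$$
This contradicts Lemma 5(d). By symmetry both lines are finite, and $\theta,\theta'\le\pi/4$.

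*We have $\theta=\theta'$, and either $N=3$ or $\varphi=\theta$.* If $W$ is finite, affine or reducible, this holds because at most one finite value greater than $3$ occurs among its labels. Otherwise $W$ acts on the hyperbolic plane. We compare areas, in the spirit of Knapp's work on triangle groups [Kn].

The cone $\Delta=\{\zeta\ge0,\ b\le0,\ e\le0\}$ has $P\in\mathcal T$ on one edge. The average of $p$ over the dihedral group of $\langle\zeta,\gamma_2\rangle$ is
$$p-\frac{(\zeta+\gamma_2,\cdot)}{2+(\zeta,\gamma_2)}\in\mathcal T .$$
It is negative on $e$, because $e$ is near both $\zeta$ and $\gamma_2$. So it lies on a second edge of $\Delta$. The third edge is symmetric. Thus $\Delta$ is a compact hyperbolic triangle tiled by chambers, with angles $\theta,\theta',j\varphi$, where $j=N-k>N/2$. Each of the values $\theta,\theta',\varphi$ occurs as an angle of a chamber.

If $N=3$ and $\theta\ne\theta'$, a chamber has area $2\pi/3-\theta-\theta'$, which exceeds the area of $\Delta$.

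If $N\ge4$, then $\Delta$ contains at least $j\ge3$ chambers. If moreover $\varphi\ne\theta$, then
$$j(\pi/2-\varphi-\theta)\le\pi-j\varphi-\theta-\theta' ,$$
which forces $\theta>\pi/4$. So $\varphi=\theta$, and likewise $\varphi=\theta'$. This proves the assertion.

*Suppose $\varphi=\theta=\theta'$.* If $k\ge2$, then $J\ge\lambda^2-1$, and (5) contradicts (7). If $k=1$, the Gram determinant of $\zeta,b,e$ is $2(2-\lambda)^2(1+\lambda)>0$. So $W$ is finite and irreducible, and $\lambda\le\tau$. Then $\nu\beta=\lambda\beta\ge1\ge\varepsilon'$, contradicting (6).

*Suppose $N=3$ and $\theta=\theta'$.* Then $\nu=1$ and $b-e\in X(p)$. If $m=n$, this root lies on $\langle\gamma_1,\gamma_2\rangle$, contradicting (T1). So assume $m>n$.

* If $n=3$, then $\beta'=\lambda-1/\lambda\ge\varepsilon$, contradicting (6).
* If $n=4$, then $e_2$ has type R, is orthogonal to $b$, and reflects $\zeta$ to $\gamma_1$. So $v_1(s_{e_2}\hat\gamma_2)=v_1(\gamma_1-\beta b)>0$, contradicting (T3).
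* If $n\ge5$, then $m\ge6$ and $M\ge7$. The root $x=s_eb_4=b_4+\lambda e$ has $q_\zeta(x)<0$ and $(x,\zeta)=2\cos4\theta+\lambda^2>5/2$. By (3) and (4), $p(x)\ge1-\sin\theta/\sin3\theta>1/2$. This contradicts Lemma 5(b) with $u=2$.

### The case $\nu\le0$

Put $\kappa=-\nu$ and $\Lambda=\lambda'+\lambda\kappa$. If $J=0$, then $\kappa=2\cos\varphi$, so $\kappa=0$ or $\kappa\ge1$.

The case $m=n=2$ contradicts (7), since then $\varepsilon=\varepsilon'=0$.

*Suppose $m,n\ge3$.* The root $x=s_eb_2=b_2+\Lambda e$ satisfies
$$q_\zeta(x)<0,\qquad (x,\zeta)=\lambda^2+\lambda'^2+\lambda\lambda'\kappa-2 .$$
If $m\ge4$, then $(x,\zeta)\ge\tau^2>5/2$ and $p(x)\ge\lambda'p(e)>1/2$, contradicting Lemma 5(b). So $m=3$, and by symmetry $n=3$. Now $\beta,\beta'\ge1/\sqrt2\ge\varepsilon,\varepsilon'$, and (7) gives $J=0$.

If $\kappa\ge1$, assume by symmetry that $\lambda\ge\lambda'$. Then $(x,\zeta)\ge4$ and
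$$p(x)=\frac{\Lambda}{1+\lambda'}-\frac1{1+\lambda}\ge\frac{2\lambda'-1}{1+\lambda'}>\frac12 ,$$
which again contradicts Lemma 5(b).

If $\kappa=0$, then $x=\lambda b+\lambda'e-\zeta$ has $p(x)>0$ and positive $\zeta$-coordinate $\lambda/\beta+\lambda'/\beta'-1$. So (T3) applies, and by symmetry we may assume that $x$ has type R. We compute $(x,\hat\gamma_2)=\lambda'^2-1=\lambda'\beta'$, and hence
$$s_x\hat\gamma_2=\lambda'^2\hat\gamma_1-(\beta+\lambda\lambda'\beta')b .$$
This is positive at $v_1$, contradicting type R.

*Up to symmetry, it remains to treat $m=2$ and $n\ge3$.* Here $\beta=\lambda\ge1$ and $\varepsilon=0$. So (6) gives $\kappa>0$, and (7) gives
$$J\lambda<\varepsilon'<3/2 .$$
Put $j=N-k<N/2$. If $j\ge3$, then $J=\{j-1\}\ge\tau>3/2$. So $j\le2$, and $\kappa=2\cos j\varphi\ge1/\tau$.

The root $e$ is near $\gamma_2$, and $(e,\gamma_2)=\Lambda$. If $n\ge4$, then $\lambda'\ge\tau$, so $\Lambda\ge\lambda'+1/\lambda'$. Lemma 5(b) gives $p(e)<1/\lambda'$, contradicting (4).

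So $n=3$ and $\varepsilon'<1$. Hence $J=0$ and $\kappa=2\cos\varphi\ge1$. Since $p(e)=1/(1+\lambda')$, Lemma 5(b) with $u=1+\lambda'$ gives
$$\lambda\kappa<1+\frac1{1+\lambda'}\le\sqrt2 .$$
Therefore $\lambda=\kappa=1$, and the lines $\langle\zeta,b\rangle$ and $\langle b,e\rangle$ have order $3$.

The root $x=b+e$ has $p(x)=1/(1+\lambda')$ and $(x,\zeta)=(x,\gamma_1)=1+\lambda'$. By Lemma 5(d), the line $\langle\zeta,\gamma_1\rangle$ is finite. Its order exceeds $n=3$. So $\zeta,-b,-e$ is a special triple, which proves Proposition 11. ∎

**Proof of Theorem 3.** By Propositions 10 and 11, a rank three system without special triples has no bad pair. By Lemma 8, every $X(p)$ is clean. ∎

With Section 3, this proves Theorem 1 and Corollary 2.
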